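\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\M}{\mathscr{M}_{\Hs}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\AF}{\mathbb{A}}

\DeclareMathOperator{\ewt}{ewt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sheetlem}[thm]{Sheet Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Weierstrass semigroups of fixed multiplicity]
{Weierstrass semigroups have positive lower density in every multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H55; Secondary 14H10, 14H30, 20M14}
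\keywords{Weierstrass semigroups, coverings of the line, effective weight}

\begin{abstract}
We prove that, for every $m$, a positive proportion of the numerical semigroups
of multiplicity $m$ are Weierstrass semigroups. The proof gives an explicit
sufficient condition on the Ap\'ery set. It holds in particular for all
semigroups of genus $g$ and effective weight at most $\frac43 g-m^2$.
\end{abstract}

\maketitle

\section{Introduction}

For a numerical semigroup $\Hs$ of genus $g$, denote by $\M$ the locus in
$\mathscr{M}_{g,1}$ where the Weierstrass semigroup equals $\Hs$. The ground
field $\kk$ is algebraically closed of characteristic zero. Hurwitz \cite{Hu}
asked which $\Hs$ are Weierstrass, that is, have nonempty $\M$, and Buchweitz
\cite{Bu} showed that not all of them are. Two kinds of existence theorems concern
us here.

The first kind bounds the weight. The \emph{effective weight} $\ewt(\Hs)$ is the
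number of pairs formed by a minimal generator and a larger gap. Extending work of
Eisenbud and Harris \cite{EH} and Komeda \cite{K91}, Pflueger \cite{Pf} proved that
if $\ewt(\Hs)\leq g-1$, then $\M$ has a component of the expected dimension
$3g-2-\ewt(\Hs)$. The multiplicity $m$, which is the first positive nongap, already
contributes $g-m+1$ to the effective weight. So for fixed $m$ this theorem covers
only a bounded number of semigroups in each genus, out of a total of order
$g^{m-2}$.

The second kind bounds the multiplicity. By theorems of Maclachlan \cite{Ma} and
Komeda \cite{K83,K92}, all semigroups with $m\leq5$ are Weierstrass. Eisenbud and
Schreyer \cite{ES} recently showed that this fails for $m=6$. One is thus led to ask
whether, in each multiplicity, at least a positive proportion of the semigroups are
Weierstrass. This is the fixed-multiplicity form of the density problem studied by
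Kaplan and Ye \cite{KY}, and to our knowledge it has been open for general $m$.

We answer it affirmatively. The lower density of the Weierstrass semigroups among
the semigroups of multiplicity $m\geq3$ is at least $2^{1-m}/(m-2)!$
(Theorem \ref{density}). This follows from an explicit inequality on the Ap\'ery set
which guarantees that $\M$ has a component of the expected dimension
(Theorem \ref{main}). The inequality holds whenever
$$\ewt(\Hs)\ \leq\ \frac{3m-5}{2m-3}\,g-m^2$$
(Corollary \ref{weight}). The coefficient of $g$ lies between $\frac43$ and $\frac32$,
so this improves Pflueger's range as soon as $g\geq 3m^2$.

The closest earlier results concern the bundle $x_*\LO_C$ of a covering
$x:C\to\proj^1$. Ballico \cite{Ba} realized nearly balanced splitting types in large
genus. Deopurkar and Patel \cite{DP} realized every vector bundle, up to twist, as a
Tschirnhausen bundle, and Vakil and Vemulapalli \cite{VV} realized a positive
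proportion of the splitting types. A Weierstrass semigroup prescribes more: a totally
ramified point, and the position of the splitting relative to the vanishing orders at
that point.

In Section \ref{coverings} we regard a covering as a section of a bundle whose fibre
is an open part of Poonen's scheme of based algebras \cite{Po}. In Section
\ref{construction} we build unobstructed sections by adding one sheet at a time, and
then add their splitting types by smoothing a tree of sections. Attaching rational
curves to remove the obstructions of a covering is an idea used in \cite{DP}, and the
smoothing of trees of free rational curves is due to Koll\'ar, Miyaoka and Mori
\cite{KMM}. The last section counts the semigroups obtained.

\section{On the deformations of coverings of the line}\label{coverings}

Fix an integer $n\geq1$. A \emph{based algebra} is a commutative algebra of rank $n$
with a basis $1,b_1,\dots,b_{n-1}$. The based algebras are parametrized by the affine
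scheme $\mathfrak{B}$ of their structure constants.

Consider the pairs formed by a based algebra and an element $z$ such that
$1,z,\dots,z^{n-1}$ is also a basis. They form an open subscheme $\widetilde U$ of
$\mathfrak{B}\times\AF^n$. Such a pair amounts to the monic equation of $z$ together
with the matrix that expresses the $b_i$ in the powers of $z$. Thus
$$\widetilde U\cong\AF^n\times G,$$
where $G$ is the group of changes of basis that fix $1$. The image $U$ of
$\widetilde U$ is open in $\mathfrak{B}$, and $\widetilde U\to U$ is smooth and
surjective. Hence $U$ is a smooth irreducible variety. Its points are the based
algebras that are products of rings $\kk[z]/(z^r)$. The reduced ones form a single
open $G$-orbit.

The spectrum $Y$ of the universal algebra over $U$ is smooth as well. Indeed, its
pullback to $\widetilde U$ is the product of $G$ with the hypersurface defined by the
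generic monic polynomial.

Let $x$ be the coordinate of $\proj^1$, write $\LO=\LO_{\proj^1}$, and identify
$\LO(1)$ with $\LO(\infty)$. A \emph{covering of type} $e=(e_1,\dots,e_{n-1})$, where
all $e_i\geq1$, is an $\LO$-algebra structure on
$$\A=\LO\oplus\LO(-e_1)\oplus\dots\oplus\LO(-e_{n-1})$$
such that the first summand is generated by the identity, all fibres belong to $U$, and
the generic fibre is reduced. We denote a covering by its curve $C=\Spec\A$, which is
connected because $h^0(\A)=1$.

The decomposition gives a basis $1,y_1,\dots,y_{n-1}$ of $\A$ over $\AF^1$, and the
elements $1$ and $y_i/x^{e_i}$ form a basis near $\infty$. With these bases the fibre
over each $\xi\in\proj^1$ is a point of $U$, called the \emph{value} of $C$ at $\xi$.
So a covering is a section of a bundle $U(e)\to\proj^1$ with fibre $U$. We denote the
normal bundle of this section by $\T$ or $\T_C$.

We use the standard deformation theory of sections in the following form (see
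\cite[Section II.1]{Ko}). Let $\B\to S$ be a flat projective family of curves, let
$W\to\B$ be smooth and quasi-projective, and let a section of $W$ be prescribed over a
relative effective Cartier divisor $E\subset\B$, possibly empty. Let $s$ be a section
over a fibre $B$ that takes the prescribed values, and put $N=s^*T_{W/\B}$. If
$H^1(B,N(-E))=0$, then the scheme of all such sections is smooth over $S$ at $s$, with
relative tangent space $H^0(B,N(-E))$.

\begin{lem}\label{general}
Let $C$ be a covering of type $e$.
\begin{enumerate}
\item If $H^1(\T(-1))=0$, then the coverings of type $e$ near $C$ form a smooth
variety, on which the value at each $\xi\in\proj^1$ is a smooth morphism to $U$. Its
general member is a smooth curve, unramified over $\infty$.
\item If $H^1(\T(-2))=0$, then the coverings near $C$ with the same value at $\infty$
form a smooth variety, on which the value at each $\xi\in\AF^1$ is a smooth morphism
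to $U$. Its general member is smooth at all points over $\AF^1$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case let $Z$ be a smooth irreducible neighbourhood of $C$ on which
$H^1(\T(-1))$ vanishes. The differential of the value at $\xi$ is the map
$H^0(\T)\to\T|_\xi$, which is surjective. Hence $Z\times\proj^1\to U(e)$ is smooth.
Since $Y$ is smooth, so is the total space of the family of curves over $Z$. The
general curve is then smooth by generic smoothness, and its value at $\infty$ lies in
the open orbit.

In the second case $H^0(\T(-\infty))\to\T|_\xi$ is surjective for $\xi\neq\infty$, and
the same argument applies over $\AF^1$.
\end{proof}

To compute these cohomology groups, let $\K$ be the constant sheaf
$\A\otimes\kk(x)$, and let $\Der(\A,\K/\A)$ be the space of $\LO$-linear derivations.
Suppose that $C$ is unramified over $\infty$. A derivation $D$ vanishes wherever the
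covering is unramified, so each $D(y_i)$ is a principal part supported over $\AF^1$.
It therefore has a class in $H^1(\A(\nu))$ for every integer $\nu$.

\begin{lem}\label{cokernel}
If $C$ is unramified over $\infty$, then for each integer $\delta$ the group
$H^1(\T(-\delta))$ is the cokernel of the map
$$\Phi:\Der(\A,\K/\A)\longrightarrow\bigoplus_{i=1}^{n-1}H^1(\A(e_i-\delta)),
\qquad D\mapsto\big([D(y_i)]\big)_i\,.$$
\end{lem}

\begin{proof}
The local sections of $\T$ are the symmetric bilinear maps $c:\A\times\A\to\A$ with
$c(1,\cdot)=0$ for which the product $st+\varepsilon\,c(s,t)$ is associative modulo
$\varepsilon^2$. The \'etale $\kk(x)$-algebra $\K$ has no derivations and no
nontrivial first-order deformations. Hence
$$c(s,t)=s\,\varphi(t)+\varphi(s)\,t-\varphi(st)$$
for a unique $\LO$-linear map $\varphi:\A\to\K$, and $\varphi(1)=0$. Conversely, such
a map $\varphi$ gives a form $c$ with values in $\A$ exactly when it induces a
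derivation $\A\to\K/\A$. As $\A/\LO$ is locally free, every derivation lifts locally to
some $\varphi$. We obtain an exact sequence
\begin{equation}\label{sequence}
0\to\mathcal{H}om(\A/\LO,\A)\to\T\to\mathcal{D}er(\A,\K/\A)\to0 .
\end{equation}
Its first term is $\bigoplus\A(e_i)$ and its last term has finite support. After
twisting by $\LO(-\delta)$, the connecting homomorphism is $\Phi$.
\end{proof}

\section{The construction}\label{construction}

We raise the degree of a covering by gluing a copy of $\proj^1$ to it. Each new node
can be moved and can be smoothed, and these two deformations remove different
obstructions.

\begin{sheetlem}\label{sheet}
Let $\delta\in\{1,2\}$, and let $C$ be a smooth covering of type $(e_1,\dots,e_{n-1})$,
unramified over $\infty$, with $H^1(\T_C(-\delta))=0$. Let $r\geq1$ be an integer with
$e_i\geq r+\delta-2$ for all $i$. Put $e_n:=r$ and
$$\alpha:=\#\{\,1\leq i\leq n\mid e_i=r+\delta-2\,\},\qquad
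\beta:=h^1(\A(r-\delta)).$$
If $\alpha\leq r$ and $\beta\leq r$, then there is a smooth covering of type
$(e_1,\dots,e_n)$, unramified over $\infty$, with $H^1(\T(-\delta))=0$.
\end{sheetlem}

\begin{proof}
Choose general points $p_1,\dots,p_r$ on the irreducible curve $C$. Their images
$\xi_j=x(p_j)$ are distinct points of $\AF^1$ over which $C$ is unramified. Let $C'$
be obtained from $C\sqcup\proj^1$ by identifying each $p_j$ with $\xi_j$. Its algebra is
$$\A'=\{(s,f)\in\A\times\LO\mid s(p_j)=f(\xi_j)\ \text{ for all } j\}.$$
The projection $\A'\to\A$ is surjective, with kernel $\I=\LO(-\xi_1-\dots-\xi_r)$.

For $i<n$ let $f_i$ be the polynomial of degree at most $r-1$ with
$f_i(\xi_j)=y_i(p_j)$ for all $j$. Since $r-1\leq e_i$, the elements
$$y_i'=(y_i,f_i)\quad(i<n),\qquad y_n'=\Big(0,\ \prod_j(x-\xi_j)\Big)$$
make $C'$ a covering of type $(e_1,\dots,e_n)$. By Lemmas \ref{general} and
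\ref{cokernel} and semicontinuity, it suffices to show that its map $\Phi'$ is
surjective. The target of $\Phi'$ is the middle term of the exact sequence
\begin{equation}\label{target}
\bigoplus_{i=1}^nH^1(\I(e_i-\delta))\to\bigoplus_{i=1}^nH^1(\A'(e_i-\delta))
\to\bigoplus_{i=1}^nH^1(\A(e_i-\delta))\to0 .
\end{equation}

We first show that the image of $\Phi'$ maps onto the right-hand term. Near the branch
points of $C$ we have $\A'=\A\times\LO$, so every derivation of $\A$ extends by zero to
$\A'$. These extensions annihilate $y_n'$, and by hypothesis they fill the summands
with $i<n$.

For the last summand put $u=x-\xi_j$ and $v=(0,u)$. The completed local ring of the
$j$-th node is $\kk[[u]][v]/(v^2-uv)$. Since
$$(2v-u)\cdot(u^{-1},-u^{-1})=-1$$
is regular, there is a derivation supported at this node that sends $v$ to
$(u^{-1},-u^{-1})$. Its value on $y_n'$ restricts on $C$ to a simple pole at $p_j$. By
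Serre duality the simple poles at $r\geq\beta$ general points span $H^1(\A(r-\delta))$.
So the right-hand term is covered.

We now turn to the left-hand term. The line bundle $\I(e_i-\delta)$ has degree $-2$ if
$e_i=r+\delta-2$, and degree at least $-1$ otherwise. So this term is $\kk^\alpha$.
Define
$$\sigma_j(s,f):=\frac{df}{dx}(\xi_j)-\frac{ds}{dx}(p_j),$$
and let $\eta_j\in\K'/\A'$ be the class of $(0,1)$ at $\xi_j$. The algebra $\A'$ acts
on $\eta_j$ by evaluation at the $j$-th node. Hence $\sigma_j\cdot\eta_j$ is an
$\LO$-linear derivation.

The element $\eta_j$ comes from a simple pole of $\I$ at $\xi_j$, and a simple pole
generates $H^1(\LO(-2))$. Up to a nonzero factor, $\Phi'(\sigma_j\eta_j)$ is therefore
the image of the vector $(\sigma_j(y_i'))_i\in\kk^\alpha$, where $i$ runs over the
indices with $e_i=r+\delta-2$. It remains to see that these $r$ vectors span
$\kk^\alpha$.

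Otherwise a nontrivial linear combination $(s,f)$ of these $y_i'$ is annihilated by all
$\sigma_j$. Then $s-f(x)$ is a function on $C$ that vanishes at least twice at every
$p_j$. It is nonzero, because $1,y_1,\dots,y_{n-1}$ are independent over $\kk[x]$. It
lies in the space spanned by
$$1,x,\dots,x^{r+\delta-2}\quad\text{and the } y_i \text{ with } i<n,\ e_i=r+\delta-2 .$$
For both values of $\delta$ this space has dimension $r+\alpha\leq2r$, and it does not
depend on the $p_j$. In characteristic zero, a general double point of an irreducible
curve imposes $\min\{2,d\}$ conditions on a $d$-dimensional space of functions. So no
nonzero element of our space vanishes twice at $r$ general points, a contradiction.
\end{proof}

From now on we fix $m\geq3$. For $a=1,\dots,m-2$ we write
$$b:=m-1-a,\qquad c_a:=\max\big\{1,\ \min\{a-1,\,b\}\big\}.$$

\begin{cor}\label{blocks}\
\begin{enumerate}
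\item For each $a$ there is a covering of degree $m$ with $H^1(\T(-1))=0$ whose type
has $a$ entries $c_a$ and $b$ entries $c_a+1$, in any prescribed order.
\item For each $q\geq m-1$ there is a covering of degree $m$ and type $(q,\dots,q)$,
unramified over $\infty$, with $H^1(\T(-2))=0$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply the Sheet Lemma repeatedly, starting from the covering $\proj^1$ of degree one.

For the first assertion take $\delta=1$ and $q=c_a$. Suppose that $q\geq a-1$. We add
$a$ sheets with $r=q$, for which $\alpha=\beta=0$. Then we add $b$ sheets with $r=q+1$,
for which $\alpha=a$ and $\beta=0$. In the remaining case $q\geq b$. We add $b$ sheets
with $r=q+1$, for which $\alpha=\beta=0$. Then we add $a$ sheets with $r=q$, for which
$\alpha=0$ and $\beta=b$. Permuting the basis gives any order of the entries.

For the second assertion take $\delta=2$ and $r=q$ throughout. In passing from degree
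$n\leq m-1$ to degree $n+1$ we have $\alpha=n$ and $\beta=n-1$.
\end{proof}

Let $\Hs$ be a numerical semigroup of multiplicity $m$. For $j=1,\dots,m-1$ write the
least nongap congruent to $j$ modulo $m$ as
$$w_j=m\,k_j+j .$$
The $w_j$ are the nonzero elements of the Ap\'ery set. The positive integers $k_j$
determine $\Hs$, and their sum is $g$. Let $\kappa_1\leq\dots\leq\kappa_{m-1}$ be the
$k_j$ in increasing order, and put $\Delta_a:=\kappa_{a+1}-\kappa_a$.

\begin{thm}\label{main}
Suppose that
\begin{equation}\label{criterion}
\kappa_1\ \geq\ m-1+\sum_{a=1}^{m-2}c_a\,\Delta_a .
\end{equation}
Then $\Hs$ is a Weierstrass semigroup, and $\M$ has an irreducible component of
dimension $3g-2-\ewt(\Hs)$.
\end{thm}

\begin{proof}
Put $e_j:=k_j+1$, and let $u_\infty\in U$ be the algebra $\kk[z]/(z^m)$ with the basis
$b_j=z^{m-j}$. Suppose that $C$ is a smooth covering of type $e$ with value $u_\infty$
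at $\infty$. Then $C$ has a single point $P$ over $\infty$, and $y_j/x^{e_j}$ vanishes
there to order $m-j$. So $x$ and $y_j$ have pole orders $m$ and $w_j$ at $P$. The
functions $1,y_1,\dots,y_{m-1}$ form a $\kk[x]$-basis of the coordinate ring of
$C\setminus\{P\}$, and their pole orders are distinct modulo $m$. Hence the semigroup
of $P$ is $\Hs$. We obtain such a covering from three kinds of pieces.

\smallskip
\emph{The pieces.} Let $C_0$ be the rational covering $x=t^m+1$ with the basis
$y_j=t^j$. Its type is $(1,\dots,1)$, its value at $\infty$ is $u_\infty$, and its
value $u_0$ at $0$ is reduced. Since $H^1(\LO_{C_0})=0$, the sequence \eqref{sequence},
which holds for every covering, gives $H^1(\T_{C_0}(-1))=0$.

For each integer $\tau$ with $\kappa_1\leq\tau<\kappa_{m-1}$, let $a(\tau)$ be the
number of $j$ with $k_j\leq\tau$. Define the type $e^\tau$ by
$$e^\tau_j=\begin{cases}c_{a(\tau)}&\text{if }k_j\leq\tau,\\
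c_{a(\tau)}+1&\text{if }k_j>\tau.\end{cases}$$
By Corollary \ref{blocks} and Lemma \ref{general}, there is a dense open set
$\Omega\subset U$ with the following property: for every $\tau$, each point of $\Omega$
is the value at $\infty$ of a covering of type $e^\tau$ with $H^1(\T(-1))=0$.

Finally put $q:=\kappa_1-\sum c_a\Delta_a$, so that $q\geq m-1$. By Corollary
\ref{blocks} there is a covering $C_1$ of type $(q,\dots,q)$, unramified over $\infty$,
with $H^1(\T(-2))=0$. The substitutions
$y_i\mapsto\lambda_{i0}x^q+\sum_j\lambda_{ij}y_j$ change its value at $\infty$ by an
arbitrary element of $G$. So we may assume that this value is $u_0$. By the second part
of Lemma \ref{general} we may also assume that its value at $0$ lies in $\Omega$. The
same then holds at all but finitely many points of $\AF^1$. Choose distinct such points
$\xi_\tau$. For each $\tau$ choose a covering $C^\tau$ of type $e^\tau$ with
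$H^1(\T(-1))=0$ whose value at $\infty$ is the value of $C_1$ at $\xi_\tau$.

The $j$-th entries of the types of all the pieces add up to
$$1+q+\sum_\tau c_{a(\tau)}+(k_j-\kappa_1)=k_j+1=e_j .$$

\smallskip
\emph{Gluing.} Let $B_0$, $B_1$ and $B^\tau$ be the base lines of the pieces. Form a
tree $B$ by identifying $0\in B_0$ with $\infty\in B_1$, and $\xi_\tau\in B_1$ with
$\infty\in B^\tau$. Blow up $\proj^1\times\AF^1$ at $(0,0)$, and then at the points
$\xi_\tau$ of the exceptional line. This gives a family $\B\to\AF^1$ with special fibre
$B$, whose other fibres are lines. The section $E=\{\infty\}\times\AF^1$ passes through
$\infty\in B_0$.

Glue the line bundles of the pieces along their trivializations at the nodes. A line
bundle on $B$ is determined by its multidegree. Every multidegree is attained by a
divisor on $\B$ supported on $E$ and the exceptional curves. So the $m-1$ glued line
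bundles extend to $\B$, with degrees $-e_j$ on the other fibres, and their
trivializations at $\infty\in B_0$ extend along $E$. They define a bundle $W\to\B$ with
fibre $U$. The values of the pieces agree at the nodes, so the pieces form a section $s$
of $W$ over $B$.

Put $N=s^*T_{W/\B}$, and let $\xi\in B_1$ be a smooth point of $B$. The sheaf
$N(-E-\xi)$ has a filtration whose quotients are
$$\T_{C_0}(-1),\qquad\T_{C_1}(-2),\qquad\T_{C^\tau}(-1).$$
Hence $H^1(N(-E-\xi))=0$, and so $H^1(N(-E))=0$. Therefore $s$ deforms to the smooth
fibres of $\B$ while keeping the value $u_\infty$ along $E$.

Consider a general such deformation. Its generic fibre is reduced and its curve is
smooth at the point over $\infty$, because these are open conditions satisfied by $C_0$.
So it is a covering of type $e$. By semicontinuity it satisfies $H^1(\T(-2))=0$. The
second part of Lemma \ref{general} now deforms it to a smooth covering $C$ with value
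$u_\infty$ at $\infty$, for which $H^1(\T(-2))$ still vanishes. Thus $\M$ is nonempty.

\smallskip
\emph{The dimension.} Let $V\subset U$ consist of the based algebras isomorphic to
$\kk[z]/(z^m)$ in which each $b_j$ has order $m-j$. This is the orbit of $u_\infty$
under a triangular group of dimension $\binom m2$. The stabilizer is the automorphism
group of $\kk[z]/(z^m)$, so $V$ is smooth of dimension $\binom m2-(m-1)$.

Let $Z$ be the scheme of smooth coverings of type $e$ whose value at $\infty$ lies in
$V$. By Lemma \ref{general} it is smooth at $C$, of dimension $h^0(\T(-1))+\dim V$. In
\eqref{sequence} the first term has degree $\sum e_j=g+m-1$. The length of the last term
is the degree $2(g+m-1)$ of the ramification divisor. Hence
$$h^0(\T(-1))=\deg\T=3(g+m-1).$$

A point of $Z$ amounts to a pointed curve in $\M$ together with functions
$x,y_1,\dots,y_{m-1}$ with pole divisors $mP,w_1P,\dots,w_{m-1}P$. Such functions extend
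locally in any family over a reduced base with constant semigroup. So the component of
$Z$ through $C$ dominates a component of $\M$. Let $\gamma_j$ be the number of gaps
larger than $w_j$. The fibres of $Z\to\M$ have dimension
$$2+\sum_jh^0(w_jP)=2+\sum_j(w_j+1-g+\gamma_j)=2+g+\binom m2+(m-1)+\sum_j\gamma_j .$$
The component of $\M$ therefore has dimension $2g+m-3-\sum\gamma_j$.

By \eqref{criterion} we have $\kappa_{m-1}<2\kappa_1$, so the minimal generators of
$\Hs$ are $m$ and all the $w_j$. Thus $\ewt(\Hs)=g-m+1+\sum\gamma_j$, and the dimension
equals $3g-2-\ewt(\Hs)$.
\end{proof}

Condition \eqref{criterion} does not depend on how the numbers $\kappa_a$ are assigned
to the residue classes. It also shows that any semigroup of multiplicity $m$ becomes
Weierstrass when a sufficiently large multiple of $m$ is added to all the $w_j$.

\section{Working with the semigroups of a fixed multiplicity}

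We first rewrite the criterion in terms of the genus. Put
$$d_a:=(m-1)\,c_a+b,\qquad\lambda:=\frac{2m-3}{m-2}\,.$$
Since $g=(m-1)\kappa_1+\sum b\,\Delta_a$, condition \eqref{criterion} is equivalent to
\begin{equation}\label{genusform}
g\ \geq\ (m-1)^2+\sum_{a=1}^{m-2}d_a\,\Delta_a .
\end{equation}
For $a\geq2$ we have $d_a=ab+a(a-1)$ if $a-1\leq b$, and $d_a=ab+b(b+1)$ if $b\leq a-1$.
Thus
\begin{equation}\label{da}
d_1=\lambda\,(m-2),\qquad d_a\leq2ab\quad(a\geq2).
\end{equation}
As $2<\lambda\leq3$, it follows that $d_a\leq\lambda ab$ for every $a$.

\begin{thm}\label{density}
Let $N_m(g)$ be the number of numerical semigroups of multiplicity $m\geq 3$ and genus
$g$, and let $W_m(g)$ be the number of those that are Weierstrass. Then
$$\liminf_{g\to\infty}\frac{W_m(g)}{N_m(g)}\ \geq\ \frac{(m-2)!}{d_1\cdots d_{m-2}}
\ \geq\ \frac{2^{1-m}}{(m-2)!}\,.$$
\end{thm}

\begin{proof}
A vector $(k_j)$ of positive integers with $\kappa_{m-1}\leq2\kappa_1$ always comes from
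a semigroup, because $k_i+k_j\geq k_l$ for all $i,j,l$. So every vector satisfying
\eqref{criterion} gives a Weierstrass semigroup.

By \eqref{genusform}, the number of such vectors with sum $g$ and distinct entries is
$(m-1)!$ times the number of integer solutions of
$$(m-1)\rho+\sum_ad_a\Delta_a=g-(m-1)^2,\qquad\rho\geq0,\quad\Delta_a\geq1 .$$
The coefficients $m-1$ and $d_{m-2}=m$ are coprime. Hence the number of vectors is
asymptotic to
\begin{equation}\label{count}
\frac{g^{m-2}}{d_1\cdots d_{m-2}}\,.
\end{equation}
On the other hand $N_m(g)\leq\binom{g-1}{m-2}$, which gives the first inequality. By
\eqref{da} we have $d_1\cdots d_{m-2}\leq3\cdot2^{m-3}\,((m-2)!)^2$, which gives the
second.
\end{proof}

To compare with the effective weight, note that at least $k_j-k_i-1$ gaps congruent to
$j$ are larger than $w_i$, and that $g-m+1$ gaps are larger than $m$. So if $w_i$ is a
minimal generator for each $i$ in a set $I$, then
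\begin{equation}\label{ewt}
\ewt(\Hs)\ \geq\ g-\binom m2+D_I,\qquad\text{where}\quad
D_I:=\sum_{i\in I}\sum_j\max\{k_j-k_i,\,0\}.
\end{equation}
If $I$ contains all the indices, then $D_I=\sum ab\,\Delta_a$.

\begin{cor}\label{weight}
Let $\Hs$ be a numerical semigroup of multiplicity $m\geq3$ and genus $g$ with
$$\ewt(\Hs)\ \leq\ \frac{3m-5}{2m-3}\,g-m^2 .$$
Then $\Hs$ is Weierstrass, and $\M$ has a component of dimension $3g-2-\ewt(\Hs)$.
\end{cor}

\begin{proof}
Let $I$ be the set of $i$ with $k_i<2\kappa_1$. The corresponding $w_i$ are minimal
generators. The coefficient of $g$ in the hypothesis is $1+1/\lambda$, so \eqref{ewt}
gives
$$\lambda D_I\leq g-m^2 .$$

Suppose that $\kappa_{m-1}\geq2\kappa_1$. Split $D_I$ according to the levels $\tau$
with $k_i\leq\tau<k_j$, and write $b(\tau)=m-1-a(\tau)$. Each of the $\kappa_1$ levels
with $\kappa_1\leq\tau<2\kappa_1$ contributes $a(\tau)b(\tau)$, and
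$$\lambda\,a(\tau)b(\tau)\geq d_{a(\tau)}\geq m-1+b(\tau).$$
Each higher level contributes at least $b(\tau)$. Therefore
$$\lambda D_I\geq(m-1)\kappa_1+\sum_\tau b(\tau)=g,$$
a contradiction.

So $I$ contains all the indices. Then
$\sum d_a\Delta_a\leq\lambda D_I\leq g-m^2$, and \eqref{genusform} holds.
\end{proof}

The table lists the constants for the first three multiplicities beyond five. The third
column is the coefficient of $g$ in Corollary \ref{weight}, and the last column is the
first lower bound of Theorem \ref{density}.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$m$ & $c_1,\dots,c_{m-2}$ & coefficient & density bound\\ \hline
$6$ & $1,1,2,1$ & $13/9$ & $1/216$\\ \hline
$7$ & $1,1,2,2,1$ & $16/11$ & $2/2695$\\ \hline
$8$ & $1,1,2,3,2,1$ & $19/13$ & $5/59904$\\ \hline
\end{tabular}
\end{center}
\medskip

The criterion \eqref{criterion} reaches further than Corollary \ref{weight}. For example,
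it holds with equality for the semigroups
$$\langle\,6,\ 31+30\nu,\ 32+42\nu,\ 33+24\nu,\ 34+36\nu,\ 35+24\nu\,\rangle
\qquad(\nu\geq1).$$
They have genus $26\nu+25$ and effective weight $42\nu+14$, so their moduli spaces have
components of dimension $36\nu+59$.

\begin{rmk}
We do not know the true size of $W_m(g)/N_m(g)$. However, the factorial in Theorem
\ref{density} cannot be removed by constructing components of the expected dimension.

Such a component requires $\ewt(\Hs)\leq3g-2$. Outside $O(g^{m-3})$ semigroups, whose
$k_j$ satisfy an extra linear equation, all the $w_j$ are minimal generators. Then
\eqref{ewt} gives $\sum ab\,\Delta_a\leq2g+O(1)$. This leaves at most
$$(1+o(1))\,\frac{(m-1)!\,(2g)^{m-2}}{((m-2)!)^3}$$
semigroups. The count \eqref{count}, with every $c_a$ replaced by $1$, shows that
$$N_m(g)\geq(1+o(1))\,\frac{(m-1)!}{(2m-3)!}\,g^{m-2}.$$
So the semigroups of multiplicity $m$ for which $\M$ has a component of dimension
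$3g-2-\ewt(\Hs)$ have lower and upper density between $2^{1-m}/(m-2)!$ and
$16^m/(m-2)!$.
\end{rmk}

\end{document}
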